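\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\hd}{\widehat{\delta}}
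\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\Modgr}{\mathrm{Mod}^{\mathrm{gr}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\re}{Re}

\title{Hodge lifts of cocores via a single stop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwagaki and Saito proved that the cocores of the $A_n$-plumbing of $T^*\bP^1$ lift to Hodge microsheaves, and that the Tate twist supplies the grading behind the Koszul duality of Etg\"u--Lekili. We give a short proof. Once a single cotangent fiber is added to the core, two exact triangles identify microsheaves with modules over a finite-dimensional algebra. The projective modules lift for formal reasons, and the lifted cocores are obtained by killing one of them.
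\end{abstract}

\tableofcontents

\section{Introduction}
This paper gives a new proof of the theorem of Kuwagaki--Saito \cite{KuS} on plumbings. We first explain the theorem and the idea of the proof.

\subsection{Motivation: The second grading on the Ginzburg algebra}
Let $X$ be the $A_n$-plumbing of $T^*\bP^1$. Its core $C$ is a chain of $n$ projective lines. By Etg\"u--Lekili \cite{EL}, the Floer algebra of these lines is the zigzag algebra $A$, the wrapped Floer algebra of the cocores is the Ginzburg dga $\cG$, and the two are Koszul dual. The duality uses a second grading on $\cG$. Kuwagaki and Saito showed that this grading comes from Hodge theory, as it does for flag varieties in the work of Beilinson--Ginzburg--Soergel \cite{BGS}.

The difficulty is that the microsheaf of a cocore has infinite rank. In \cite[\S\S 9--10]{KuS} it is built as an infinite extension of explicit blocks. To recognize the result as the cocore, one has to prove that each block is orthogonal to all microsheaves on $C$. This is done there by a long case analysis, based on a classification of unipotent complexes on a line.

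\subsection{Motivation: Stop removal}
Add to $C$ one cotangent fiber of the first line. On the enlarged core every microstalk is corepresented by an object of \emph{finite} rank, and an induction on length lifts such an object. Removing the fiber again amounts to killing one of these objects. This operation commutes with forgetting the Hodge structure, and the required orthogonality holds by construction. So the cocores can be lifted without being computed.

Without Hodge structures, this route is known. Microsheaves on the enlarged core form a hypertoric category $\cO$ of Braden--Licata--Proudfoot--Webster \cite{BLPW}. C\^ot\'e--Gammage--Hilburn \cite{CGH} proved this for all hypertoric manifolds, and deduced the duality of Etg\"u--Lekili in type $A$ by removing the stop. Theirs is the closest earlier argument. The corresponding quotient of module categories appears in Kalck--Yang \cite{KY}, and stop removal for microsheaves goes back to \cite{Nadler,GPS}. The finite rank objects also occur in \cite[\S 9.9]{KuS}, where they are treated by running the long argument a second time. We use none of these results on category $\cO$. What we add is a direct construction of the finite rank objects from two triangles, and the deduction of the Hodge-theoretic statements from it.

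\subsection{Summary}
Let $\cM_C=\mu\mathrm{M}_C(X)$ be the category of Hodge microsheaves on $C$ defined in \cite{KuS}, with forgetful functor $\fF$ and half-Tate twist $\tw{1}$. Let $\hS_j$ be the constant Hodge module of weight zero on the $j$-th line, and let $\hd_j$ be the skyscraper of weight zero at a general point of that line. We write $\uHom$ for the direct sum of the Hom complexes over all twists, and $\bk$ for the product of $n$ copies of the coefficient field. All definitions are recalled in \S\ref{sec:setup}.

\begin{theorem}[Kuwagaki--Saito]\label{thm:main}
Let $n\geq 1$.
\begin{enumerate}
\item For $1\leq j\leq n$ there is an object $\hH_j\in\cM_C$ such that $\fF(\hH_j)$ is the $j$-th cocore $\cH_j$. It is the Hodge wrapping of the skyscraper: there is a morphism $\hd_j[-1]\tw{-1}\to\hH_j$ which induces
\[
\Hom(\hH_j,N)\simeq\Hom(\hd_j[-1]\tw{-1},N)\qquad\text{for all }N\in\cM_C.
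\]
\item The object $\hH=\bigoplus_j\hH_j$ is saturated in $\cM_C$. In particular, the Adams-graded dga $B=\uEnd(\hH)$ is quasi-isomorphic to $\End(\bigoplus_j\cH_j)$. The functor $\uHom(\hH,-)$ is an equivalence $\cM_C\simeq\Modgr(B)$. It sends $\tw{1}$ to the shift of the Adams grading, and $\hS=\bigoplus_{j=1}^n\hS_j$ to the augmentation module $\bk$.
\item There are quasi-isomorphisms of Adams-graded dgas
\[
B\simeq\cG,\qquad \uEnd_B(\bk)\simeq\uEnd(\hS)\simeq A,\qquad \uEnd_A(\bk)\simeq B.
\]
In particular, $B$ has an Adams connected model and is Adams Koszul.
\end{enumerate}
\end{theorem}

This is the last theorem of \cite[\S 1.4]{KuS}, in the precise form given in \cite[\S 8.2]{KuS}. From that paper we take only the definition of the categories in the statement. We do not use the Floer-theoretic computations of \cite{EL}. The results of \cite{KuS} on loop spaces are not discussed here.

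In \S\ref{sec:setup} we fix the setting and compute the morphisms between the lines. In \S\ref{sec:stop} we study microsheaves with one stop. In \S\ref{sec:wrapping} we lift the cocores, and in \S\ref{sec:koszul} we prove the Koszul duality. The appendix, which is not needed for Theorem~\ref{thm:main}, writes each cocore as a periodic complex of mixed Hodge modules.

\subsection*{Notation}
\begin{itemize}
\item The coefficient field $\bK$ is $\bQ$ or $\bC$. Categories are pretriangulated dg categories, functors and limits are derived, $\Hom$ is the Hom complex, and $\Ext^k=H^k\Hom$.
\item $\Sh(Y,\Sigma)$ is the category of unbounded complexes of sheaves on a curve $Y$ which are locally constant outside a finite set $\Sigma$. We write $F_p$ for the stalk and $\Gamma_pF$ for the costalk at $p$.
\item The bidegree $(k,b)$ consists of the cohomological degree $k$ and the Adams degree $b$. A bigraded complex is \emph{pure} if its cohomology lies in the bidegrees $(k,-k)$.
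\item $\Mod$ and $\Modgr$ denote the derived categories of right modules and of Adams-graded right modules. The shift $\tw{1}$ raises Adams degrees by one.
\item The \emph{Morita theorem} is the following statement \cite[\S 4]{Keller}. If a set of compact objects of a cocomplete category has zero right orthogonal, then the category is the derived category of modules over the full dg subcategory on these objects.
\end{itemize}

\section{Hodge microsheaves on the plumbing}\label{sec:setup}
\subsection{Microsheaves and cocores}
Let $V$ be a complex line and $G\in\Sh(V,0)$. We use the following standard facts \cite[\S\S 3.7, 4.2]{KS}. The functors in them have finite cohomological dimension, so they apply to unbounded complexes, and they commute with direct sums.
\begin{itemize}
\item[(F1)] $\Gamma(V,G)\simeq G_0$ and $\Gamma_c(V,G)\simeq\Gamma_0G$.
\item[(F2)] For $F\in\Sh(Y,\Sigma)$, a local coordinate identifies $F$ near $p$ with its specialization $\nu_pF\in\Sh(T_pY,0)$ near $0$.
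\item[(F3)] The Fourier--Sato transform $\FL\colon\Sh(V,0)\to\Sh(V^*,0)$ is an equivalence. We normalize it so that $\FL(G)_\xi=\Gamma_c(\{\re\xi\leq0\},G)[1]$. It exchanges the skyscraper $\bK_0$ and the shifted constant sheaf $\bK[1]$.
\end{itemize}

Write $C=\bP_1\cup\dots\cup\bP_n$, where $r_i\in\bP_i$ is glued to $l_{i+1}\in\bP_{i+1}$ for $1\leq i<n$. The tangent lines at these two points are dual to each other. Choose a non-nodal point $m_i\in\bP_i$, and let $\Sigma_i\subset\bP_i$ consist of $m_i$ and the nodes. Following \cite{BK,KuS}, the category of microsheaves on $C\cup\bigcup_iT^*_{m_i}\bP_i$ is
\begin{equation}\label{eq:glue}
\cD=\Sh(\bP_1,\Sigma_1)\times_{\Sh(T_{r_1}\bP_1,0)}\cdots\times_{\Sh(T_{r_{n-1}}\bP_{n-1},0)}\Sh(\bP_n,\Sigma_n).
\end{equation}
An object is a tuple $F=(F_1,\dots,F_n)$ with isomorphisms $\nu_{r_i}F_i\simeq\FL(\nu_{l_{i+1}}F_{i+1})$. Colimits are computed componentwise, and a Hom complex is the fiber product of the Hom complexes of the components. The category $\cD_C=\mu\mathrm{sh}_C(X)$ is the full subcategory where each $F_i$ is locally constant near $m_i$.

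Let $\delta_i\in\cD$ be the skyscraper at $m_i$. Let $S_i\in\cD_C$ be the object with component $\bK_{\bP_i}[1]$ on $\bP_i$, skyscrapers $\bK_{r_{i-1}}$ and $\bK_{l_{i+1}}$ on the adjacent lines, and zero elsewhere.

\begin{definition}
The $j$-th \emph{cocore} $\cH_j\in\cD_C$ is the wrapping of $\delta_j[-1]$, that is, the object corepresenting the functor
\[
F\longmapsto\Hom(\delta_j[-1],F)=\Gamma_{m_j}F_j[1]\simeq(F_j)_{m_j}[-1]\qquad(F\in\cD_C).
\]
\end{definition}

It corresponds to a cotangent fiber of $\bP_j$ under the equivalence of \cite{GPS}. Our cocores and constant objects differ from those of \cite{KuS} by a common shift and twist, which has no effect on Theorem~\ref{thm:main}.

\subsection{The saturated model}\label{sec:model}
A \emph{mixed structure} on a category is a second category with an autoequivalence $\tw{1}$, an exact functor $\fF$ to the first, and an isomorphism $\fF\circ\tw{1}\simeq\fF$. We put
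\[
\uHom(E,N)=\bigoplus_{b\in\bZ}\Hom(E\tw{b},N),
\]
with the $b$-th summand in Adams degree $b$. An object $E$ is \emph{saturated} if the map
\begin{equation}\label{eq:sat}
\uHom(E,N)\longrightarrow\Hom(\fF E,\fF N)
\end{equation}
is a quasi-isomorphism for all $N$.

We recall the definition of Hodge microsheaves from \cite[\S\S 2.4, 4.4, 4.5, 8.2]{KuS}. Each category $\Sh(Y,\Sigma)$ in \eqref{eq:glue} carries a mixed structure in which $\tw{1}$ is the half-Tate twist $(1/2)$. Its objects are the finite twisted complexes on the twists of the weight zero Hodge modules $\bK_Y[1](1/2)$ and $\bK_p$ $(p\in\Sigma)$. We call these modules the \emph{generators}. The morphisms admitted between generators are spanned by the identities, the restriction maps, the Gysin maps, and the fundamental class if $Y=\bP^1$. We use only the following features of this definition.
\begin{itemize}
\item[(H1)] If $E$ and $N$ are generators, then $\uHom(E,N)$ is pure and \eqref{eq:sat} is a quasi-isomorphism.
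\item[(H2)] The functors $\nu_p$ and $\FL$ lift, compatibly with $\fF$ and $\tw{1}$. The lift of $\nu_p$ preserves the constant generator and $\bK_p$, and kills the other skyscrapers. The lift of $\FL$ exchanges the two generators on a tangent line.
\end{itemize}
Let $\cM^c$ be the fiber product of these mixed categories, formed as in \eqref{eq:glue}. Put $\cM=\Ind(\cM^c)$ and extend $\fF$ to a colimit-preserving functor $\cM\to\cD$. Then $\cM_C=\fF^{-1}(\cD_C)$. By (H2), the objects $S_i$ and $\delta_i$ have lifts $\hS_i,\hd_i\in\cM^c$ whose nonzero components are generators.

\begin{lemma}\label{lem:sat}
Every $E\in\cM^c$ is saturated in $\cM$. If $N\in\cM$ and $\fF N=0$, then $N=0$.
\end{lemma}
\begin{proof}
On each curve, \eqref{eq:sat} is a quasi-isomorphism by (H1) and the five lemma. Finite limits commute with direct sums, so the same holds for $E,N\in\cM^c$. Both sides of \eqref{eq:sat} commute with filtered colimits in $N$. For the right side, this is because it is built by finitely many cones from stalks, costalks and the functors $\Gamma(\bP_i,-)$. This proves the first claim. The second follows, since $\cM^c$ generates $\cM$.
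\end{proof}

\subsection{The zigzag algebra and the Ginzburg algebra}\label{sec:algebras}
Let $\bk=\bigoplus_{i=1}^n\bK e_i$, and compose paths from left to right. The \emph{Ginzburg dga} $\cG$ is the path algebra on arrows $g_i\colon i\to i+1$ and $g_i^*\colon i+1\to i$ $(1\leq i<n)$ of bidegree $(0,1)$ and loops $h_i$ $(1\leq i\leq n)$ of bidegree $(-1,2)$. The differential is
\[
dg_i=dg_i^*=0,\qquad dh_i=g_ig_i^*-g_{i-1}^*g_{i-1},
\]
where undefined terms are omitted. The \emph{zigzag algebra} $A$ has zero differential. It has a basis consisting of the $e_i$, arrows $a_i,a_i^*$ of bidegree $(1,-1)$, and loops $w_i$ of bidegree $(2,-2)$. The only nonzero products of arrows and loops are $a_ia_i^*=w_i$ and $a_i^*a_i=w_{i+1}$.

\begin{remark}\label{rem:rescale}
Replacing the coefficients in the $dh_i$ by arbitrary nonzero scalars gives an isomorphic dga. Indeed, for $i=1,\dots,n$ in turn, rescale $h_i$ to correct the coefficient of $g_{i-1}^*g_{i-1}$, and then rescale $g_i$ to correct that of $g_ig_i^*$. The same applies to the products in $A$. In particular, sign conventions and the passage to opposite algebras play no role.
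\end{remark}

\begin{remark}\label{rem:adams}
In \cite{KuS} the dga $B$ is regraded by $(k,b)\mapsto(k+b,b)$ in order to use the terminology of He--Wu \cite{HW}. In our grading, \emph{Adams connected} means that the dga is the sum of $\bk$ and of components with $b>0$ and $k+b>0$. This holds for $\cG$, where $k+b$ is the length of a path. \emph{Adams Koszul} means in addition that $\uEnd(\bk)$ is pure.
\end{remark}

\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item For $F\in\cD$, taking the $i$-th component gives $\Hom(S_i,F)\simeq\Gamma(\bP_i,F_i)[-1]$ and $\Hom(\delta_i,F)\simeq\Gamma_{m_i}F_i$.
\item If $E$ and $N$ are among the $\hS_i$ and $\hd_i$, then $\uHom(E,N)$ is pure.
\item There is a quasi-isomorphism of Adams-graded dgas $\uEnd(\hS)\simeq A$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By (F2), the map $\Hom(\bK_p,F_j)\to\Hom(\bK_0,\nu_pF_j)$ is a quasi-isomorphism. So in the fiber product computing $\Hom(S_i,F)$, the term of each adjacent line cancels the term of the node, and only the $i$-th term remains. For $\delta_i$ all other terms are zero.

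2. Let $E$ be $\hS_i$ or $\hd_i$. By 1 and saturation, $\uHom(E,N)\to\uHom(E_i,N_i)$ is a quasi-isomorphism. Now apply (H1).

3. By 1, $\Ext^*(S_i,S_j)$ is $H^*(\bP^1)$ if $i=j$, is one-dimensional in degree $1$ if $|i-j|=1$, and is zero otherwise. Take nonzero morphisms $S_i\to S_j[1]\to S_i[2]$, and let $p\in\bP_i$ be the common node. The $i$-th component of the first morphism is a nonzero multiple of the restriction $\bK_{\bP_i}\to\bK_p$, up to shift. Likewise, the $j$-th component of the second is a restriction map, so its specialization at the node is nonzero. By the gluing condition its $i$-th component is nonzero, and is therefore a nonzero multiple of the Gysin map $\bK_p\to\bK_{\bP_i}[2]$. Hence the composite is a nonzero multiple of the class of a point. By 2 and Remark~\ref{rem:rescale}, the cohomology algebra of $\uEnd(\hS)$ is $A$.

Finally, a pure dga is formal by the usual argument. The truncations $\tau_{\leq-b}$ of its parts of Adams degree $b$ form a dg subalgebra, which maps quasi-isomorphically both to the dga and to its cohomology.
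\end{proof}

\section{Microsheaves with one stop}\label{sec:stop}
\subsection{Two triangles}
Let $\cD'\subset\cD$ be the full subcategory where $F_i$ is locally constant near $m_i$ for all $i\geq2$. These are the microsheaves on $C\cup T^*_{m_1}\bP_1$. Put $l_1=m_1$, and choose any point $r_n\in\bP_n\setminus\Sigma_n$. Then every component $F_i$ of an object $F\in\cD'$ is locally constant outside the two points $l_i,r_i$.

We regard the added fiber as a component with index $0$. Put $F_0=\FL(\nu_{l_1}F_1)$, let $r_0$ be the origin of $T^*_{l_1}\bP_1$, and put $S_0=\delta_1$ and $\hS_0=\hd_1$. For $0\leq i\leq n$, choose a general point $x_i$ of the $i$-th component, and define functors on $\cD'$ by
\[
\psi_i(F)=(F_i)_{x_i}[-1],\qquad\sigma_i(F)=(F_i)_{r_i}[-1].
\]
We also put $\psi_{n+1}=0$ and $\sigma_{-1}=0$. These functors commute with direct sums, and
\begin{equation}\label{eq:psiS}
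\psi_i(S_i)=\bK,\qquad\psi_i(S_j)=0\quad(i\neq j).
\end{equation}
By (F3), $\nu_{l_1}F_1$ is constant exactly when $F_0$ is supported at the origin. Thus
\begin{equation}\label{eq:DC}
\cD_C=\{F\in\cD'\mid\psi_0(F)=0\}.
\end{equation}

\begin{lemma}\label{lem:triangles}
For $0\leq i\leq n$ there are exact triangles of functors on $\cD'$
\begin{gather}
\sigma_i\longrightarrow\psi_i\longrightarrow\psi_{i+1}\xrightarrow{\ +1\ },\label{eq:T1}\\
\Hom(S_i,-)\longrightarrow\sigma_i\longrightarrow\sigma_{i-1}\xrightarrow{\ +1\ }.\label{eq:T2}
\end{gather}
If $F\in\cD'$ and $\psi_i(F)=0$ for all $i$, then $F=0$.
\end{lemma}
\begin{proof}
Let $i<n$. Put $V=T_{l_{i+1}}\bP_{i+1}$ and $G=\nu_{l_{i+1}}F_{i+1}$, so that $\FL(G)\simeq\nu_{r_i}F_i$. Fix $\xi\in V^*\setminus\{0\}$, and compare general stalks along fixed paths. Then (F1)--(F3) give natural isomorphisms
\begin{gather}
\sigma_i(F)\simeq\Gamma_c(V,G)\simeq\Gamma_{l_{i+1}}F_{i+1},\label{eq:costalk}\\
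\psi_i(F)\simeq\Gamma_c(\{\re\xi\leq0\},G),\qquad\psi_{i+1}(F)\simeq\Gamma_c(\{\re\xi>0\},G)[1].\notag
\end{gather}
The last one holds because $G$ is constant on the open half-plane. So \eqref{eq:T1} is the triangle of the decomposition of $V$ into two half-planes. For $i=n$ it holds because $F_n$ is locally constant near $r_n$.

For $i\geq1$, consider the triangle
\[
\Gamma_{l_i}F_i\longrightarrow\Gamma(\bP_i,F_i)\longrightarrow\Gamma(\bP_i\setminus\{l_i\},F_i)\xrightarrow{\ +1\ }.
\]
Its first term is $\sigma_{i-1}(F)$ by \eqref{eq:costalk}, and its second term is $\Hom(S_i,F)[1]$ by Lemma~\ref{lem:ext}. Its third term is $\sigma_i(F)[1]$ by (F1), since $r_i$ is the only possible singular point on the line $\bP_i\setminus\{l_i\}$. Rotating gives \eqref{eq:T2}. For $i=0$, \eqref{eq:T2} is \eqref{eq:costalk}.

If all $\psi_i(F)$ vanish, then so do all $\sigma_i(F)$ by \eqref{eq:T1}. Hence each $F_i$ with $i\geq1$ is supported at $l_i$. Its costalk there vanishes by \eqref{eq:costalk}, so $F_i=0$.
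\end{proof}

\subsection{Projective objects and cocores}
\begin{proposition}\label{prop:proj}
\begin{enumerate}
\item The functor $\psi_i$ is corepresented by an object $P_i\in\cD'$. It is a finite iterated extension of $S_0,\dots,S_n$ in which $S_j$ occurs $n+1-\max(i,j)$ times.
\item There is an equivalence $\cD'\simeq\Mod(L)$, where $L$ is a finite-dimensional algebra in degree $0$. The $S_i$ are the simple $L$-modules, and $P_i$ is the projective cover of $S_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. By the Yoneda lemma, an extension of two corepresentable functors is corepresented by an extension of the corresponding objects. By \eqref{eq:T2} and ascending induction, $\sigma_i$ is corepresented by an iterated extension $\Delta_i$ of $S_0,\dots,S_i$, each taken once. By \eqref{eq:T1} and descending induction, $\psi_i$ is corepresented by an iterated extension of $\Delta_i,\dots,\Delta_n$, each taken once.

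2. The $P_i$ are compact, and their right orthogonal in $\cD'$ is zero by Lemma~\ref{lem:triangles}. By 1 and \eqref{eq:psiS}, the cohomology of $\Hom(P_j,P_i)=\psi_j(P_i)$ is finite-dimensional and lies in degree $0$. The Morita theorem gives the equivalence, with $L=H^0\End(\bigoplus_iP_i)$. By \eqref{eq:psiS} the $S_i$ become distinct one-dimensional modules. By 1 they are the only composition factors of $L$, so there are no other simple modules. By \eqref{eq:psiS} again, the projective module $P_i$ has top $S_i$.
\end{proof}

\begin{corollary}\label{cor:cocore}
Let $1\leq j\leq n$, and let $P_j\to H$ be a morphism in $\cD'$. Suppose that $\psi_0(H)=0$ and that the cone is built from $P_0$ by shifts, cones and direct sums. Then $H$ is the cocore $\cH_j$.
\end{corollary}
\begin{proof}
By \eqref{eq:DC} we have $H\in\cD_C$, and $\Hom(P_0,F)=0$ for all $F\in\cD_C$. Hence $\Hom(H,F)\simeq\Hom(P_j,F)\simeq(F_j)_{m_j}[-1]$ for such $F$.
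\end{proof}

\section{Hodge wrapping of the skyscrapers}\label{sec:wrapping}
\subsection{Lifting the projective objects}
The idea of grading a category by lifting its projective objects is that of \cite[\S 4]{BGS}. In a saturated category the lifting is an induction on length.

\begin{lemma}\label{lem:lift}
For $0\leq i\leq n$, the object $P_i$ has a lift $\hP_i\in\cM^c$. It is an iterated extension of one copy of $\hS_i$ and of objects $\hS_j\tw{s}$ with $s\geq1$.
\end{lemma}
\begin{proof}
Consider the iterated extensions $E$ of this form for which the $L$-module $\fF E$ is a quotient of $P_i$. The object $\hS_i$ is one. Choose $E$ with $\dim\fF E$ maximal, and let $K$ be the kernel of a surjection $P_i\to\fF E$. We show that $K=0$.

Otherwise $K$ has a simple quotient $S_j$. Since $K$ lies in the radical of $P_i$, the map $K\to S_j$ does not extend to $P_i$. Hence $\Ext^1(\fF E,S_j)\neq0$. By Lemma~\ref{lem:sat}, for some $s$ there is an extension
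\[
\hS_j\tw{s}\longrightarrow E'\longrightarrow E\xrightarrow{\ +1\ }
\]
whose image under $\fF$ does not split. By Lemma~\ref{lem:ext}, $\Ext^1(\hS_a\tw{t},\hS_j\tw{s})$ vanishes unless $s=t+1$. All constituents of $E$ have $t\geq0$, so $s\geq1$.

The surjection $P_i\to\fF E$ lifts to $P_i\to\fF E'$. This lift is surjective, for otherwise its image would be a complement of the simple submodule $S_j$. This contradicts the maximality of $E$.
\end{proof}

By Lemma~\ref{lem:sat} we have $L=H^0\uEnd(\bigoplus_i\hP_i)$, which gives $L$ an Adams grading. Let $e_0,\dots,e_n$ be the idempotents of the summands, and put $\cM'=\fF^{-1}(\cD')$.

\begin{corollary}\label{cor:graded}
We have $L_b=0$ for $b<0$, and $L_0=\bigoplus_{i=0}^n\bK e_i$. The functor $\uHom(\bigoplus_i\hP_i,-)$ is an equivalence $\cM'\simeq\Modgr(L)$ which sends $\hP_i\tw{s}$ to $e_iL\tw{s}$. Under this equivalence,
\begin{equation}\label{eq:psi}
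Ne_i=\uHom(\hP_i,N)\simeq\psi_i(\fF N)\qquad(N\in\cM').
\end{equation}
\end{corollary}
\begin{proof}
The quasi-isomorphism in \eqref{eq:psi} is Lemma~\ref{lem:sat}. By Lemmas~\ref{lem:triangles} and~\ref{lem:sat}, the compact objects $\hP_i\tw{s}$ therefore have zero right orthogonal in $\cM'$. So the Morita theorem applies.

The construction of $\hP_i$ gives a nonzero morphism $\hP_i\to\hS_i$. By \eqref{eq:psiS}, $\uHom(\hP_i,\hS_j\tw{s})$ is thus one-dimensional of bidegree $(0,s)$ if $i=j$, and zero otherwise. The claim on the grading now follows from Lemma~\ref{lem:lift}.
\end{proof}

\begin{remark}
The graded module $L_0$ corresponds to $\bigoplus_{i=0}^n\hS_i$. So the purity in Lemma~\ref{lem:ext} says that $L$ is a Koszul algebra. This recovers the Koszulity of category $\cO$ discussed in \cite[\S 8.3]{KuS}.
\end{remark}

\subsection{Removing the stop}
Fix $1\leq j\leq n$, and put $R=e_0Le_0$. The graded right $R$-module $e_jLe_0$ lies in Adams degrees $\geq1$. Choose a graded free resolution $Q_\bullet\to e_jLe_0$ which also lies in Adams degrees $\geq1$. Using the multiplication of $L$, we define
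\begin{equation}\label{eq:H}
\hH_j=\Cone\bigl(Q_\bullet\otimes_Re_0L\longrightarrow e_jL\bigr)\ \in\ \Modgr(L)\simeq\cM'.
\end{equation}

\begin{proposition}\label{prop:H}
\begin{enumerate}
\item We have $\hH_j\in\cM_C$ and $\fF(\hH_j)\simeq\cH_j$.
\item The object $\hH_j$ is saturated in $\cM_C$, and $\uHom(\hH,-)\colon\cM_C\to\Modgr(B)$ is an equivalence commuting with $\tw{1}$.
\item The cohomology of $B$ vanishes in negative Adams degrees and equals $\bk$ in Adams degree $0$. The algebra $H^0(B)$ is finite-dimensional.
\item The cohomology of $\uHom(\hH_j,\hS_i)$ is $\bK$ in bidegree $(0,0)$ if $i=j$, and zero otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
1. We have $\hH_je_0=\Cone(Q_\bullet\to e_jLe_0)\simeq0$, so $\psi_0(\fF\hH_j)=0$ by \eqref{eq:psi}. The cone of $\hP_j\to\hH_j$ is a bounded above complex of sums of twists of $\hP_0$. It is therefore built from these twists by shifts, cones and direct sums. Since $\fF$ preserves these operations, Corollary~\ref{cor:cocore} applies.

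2. Let $N\in\cM_C$. Then $\uHom(\hP_0,N)=0$ by \eqref{eq:DC} and \eqref{eq:psi}. Hence
\begin{equation}\label{eq:chain}
\uHom(\hH_j,N)\simeq\uHom(\hP_j,N)\simeq\Hom(P_j,\fF N)\simeq\Hom(\cH_j,\fF N).
\end{equation}
The composite is the map \eqref{eq:sat}, so $\hH_j$ is saturated. By the first quasi-isomorphism, the objects $\hH_j\tw{s}$ are compact in $\cM_C$. An object of $\cM_C$ orthogonal to all of them is orthogonal to all twists of $\hP_0,\dots,\hP_n$, and so is zero. The Morita theorem gives the equivalence.

3. By \eqref{eq:chain} we have $\uHom(\hH_i,\hH_j)\simeq\hH_je_i$. This is the cone of a morphism to $e_jLe_i$ from a complex in cohomological degrees $\leq0$ and Adams degrees $\geq1$. Both claims follow from Corollary~\ref{cor:graded} and $\dim L<\infty$.

4. By \eqref{eq:chain} this complex is $\uHom(\hP_j,\hS_i)$, which was computed in the proof of Corollary~\ref{cor:graded}.
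\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:main}]
It remains to construct the morphism from the skyscraper. The algebra $\Lambda=H^0\End(\cH_j)=H^0\uEnd(\hH_j)$ is finite-dimensional and non-negatively graded with $\Lambda_0=\bK$. Hence it is local.

Let $u\colon\delta_j[-1]\to\cH_j$ be the universal morphism. By Lemma~\ref{lem:sat} it is a finite sum $\sum_b\fF(u_b)$, with $u_b\colon\hd_j[-1]\tw{b}\to\hH_j$. By universality, $\fF(u_b)=f_b\circ u$ for unique elements $f_b\in\Lambda$, and $\sum_bf_b=1$. As $\Lambda$ is local, some $f_b$ is invertible. For this $b$, the morphism $\fF(u_b)$ induces a quasi-isomorphism on $\Hom(-,F)$ for all $F\in\cD_C$. By Lemma~\ref{lem:sat} and Proposition~\ref{prop:H}, $u_b$ induces a quasi-isomorphism on $\uHom(-,N)$ for all $N\in\cM_C$. Its part of Adams degree $0$ is
\[
\Hom(\hH_j,N)\simeq\Hom(\hd_j[-1]\tw{b},N).
\]
Taking $N=\hS_j$ gives $\Ext^1(\hd_j\tw{b},\hS_j)\neq0$. Hence $b=-1$ by Lemma~\ref{lem:ext}.
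\end{proof}

\section{Koszul duality}\label{sec:koszul}
\subsection{Minimal models}
We need the Adams-graded form of the classical minimal model of a dga (compare \cite{BL}). We include the proof.

\begin{lemma}\label{lem:model}
Let $B$ be an Adams-graded dga over $\bk$ whose cohomology vanishes in negative Adams degrees and equals $\bk$ in Adams degree $0$. Then there is a quasi-isomorphism $T\to B$, where $T$ is the tensor algebra of a bigraded $\bk$-bimodule $W$ in positive Adams degrees, with $dW\subset\bigoplus_{p\geq2}W^{\otimes p}$. Moreover,
\begin{equation}\label{eq:generators}
H^*\uEnd_T(\bk)\cong\bk\oplus(W[1])^*
\end{equation}
as bigraded vector spaces, compatibly with the idempotents.
\end{lemma}
\begin{proof}
Start with $\bk\to B$. Suppose that $f\colon T'\to B$ has been constructed with generators of Adams degree $<b$, and is a quasi-isomorphism in Adams degrees $<b$. Let $W_b$ be the cohomology of the cone of $T'_b\to B_b$, and choose a homogeneous basis of each $e_iW_be_j$. Represent a basis element $w$ by a pair $(t,x)\in e_iT'_be_j\oplus e_iB_be_j$ with $dt=0$ and $f(t)=dx$. Adjoin $w$ to $T'$, with $dw=t$ and $f(w)=x$. This makes $f$ a quasi-isomorphism in Adams degree $b$, and $t$ is a sum of products of earlier generators. The union over all $b$ is $T$.

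The augmentation ideal $W\otimes_\bk T$ is a semi-free dg module, as one sees by filtering $W$ by Adams degree. So $\Cone(W\otimes_\bk T\to T)$ is a semi-free resolution of $\bk$. Applying $\uHom_T(-,\bk)$ to it gives the right side of \eqref{eq:generators}, with zero differential.
\end{proof}

\subsection{The endomorphism algebra of the cocores}
\begin{proof}[Proof of parts 2 and 3 of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:H} we may choose a model $T\to B$ as in Lemma~\ref{lem:model}, and then $\cM_C\simeq\Modgr(T)$. Let $N$ be the module corresponding to $\hS_i$. Its cohomology is $e_i\bk$ in bidegree $(0,0)$. So the maps $N\leftarrow N_{\geq0}\to N_{\geq0}/N_{>0}$, formed with respect to the Adams degree, are quasi-isomorphisms of $T$-modules. On the last module $T$ acts through $\bk$. Hence $N\simeq e_i\bk$, which completes the proof of part 2. By Lemma~\ref{lem:ext} we obtain
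\begin{equation}\label{eq:dual}
\uEnd_T(\bk)\simeq\uEnd(\hS)\simeq A.
\end{equation}

Comparing \eqref{eq:generators} with \eqref{eq:dual}, we see that $W$ has a basis $g_i,g_i^*,h_i$ with the same endpoints and bidegrees as the generators of $\cG$. For degree reasons $dg_i=dg_i^*=0$, and $dh_i$ is a linear combination of $g_ig_i^*$ and $g_{i-1}^*g_{i-1}$. We claim that each of these paths, when it is defined, has a nonzero coefficient.

Suppose that the path $gg'$, from $i$ through $j$ back to $i$, does not occur in $dh_i$. Then the paths other than $e_i,g,gg'$ span a dg submodule of $e_iT$. Let $Z$ be the three-dimensional quotient, and let $Z'\subset Z$ be spanned by $g$ and $gg'$. The extensions $Z/\bK gg'$ and $Z'$ define morphisms
\[
e_i\bk\longrightarrow e_j\bk\tw{1}[1]\longrightarrow e_i\bk\tw{2}[2].
\]
Both are nonzero, because the cycles $g$ and $g'$ act nontrivially on the cohomology of the respective extensions. The first morphism factors through $Z'[1]$, so the composite is zero. This contradicts \eqref{eq:dual}, since the product of two opposite arrows of $A$ is nonzero. The claim follows, and Remark~\ref{rem:rescale} gives $T\cong\cG$.

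It remains to compute $\uEnd_A(\bk)$. Let $\bar A$ be the augmentation ideal of $A$, and let $\Omega$ be the graded dual of the reduced bar construction of $A$. It acts on the bar resolution $\mathrm{Bar}$ of $\bk$ by deconcatenation, and the composite $\Omega\to\uEnd_A(\mathrm{Bar})\to\uHom_A(\mathrm{Bar},\bk)$ is an isomorphism. Thus $\uEnd_A(\bk)\simeq\Omega$. Now $\Omega$ is the tensor algebra of $(\bar A[1])^*$, with differential dual to the product of $A$. The duals of the arrows are closed generators of bidegree $(0,1)$. The dual of $w_i$ has bidegree $(-1,2)$, and its differential is a signed sum of the paths of two arrows from $i$ to $i$. So $\Omega\cong\cG$ by Remark~\ref{rem:rescale}.

The last assertion of the theorem follows from Remark~\ref{rem:adams}, since $A$ is pure.
\end{proof}

\section{Appendix: The cocores as periodic complexes}
In \cite{KuS} the mixed categories of \S\ref{sec:model} are regarded as non-full subcategories of derived categories of mixed Hodge modules. We have neither used nor verified these embeddings. Here we lift the cocores directly to the category $\mu\mathrm{MHM}_C(X)$ of \cite[\S 4.4]{KuS}, which is glued from the full categories of ind-objects of complexes of mixed Hodge modules, with half twists. This construction does not depend on \S\ref{sec:model}. We take $\bK=\bQ$.

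Regard a finite-dimensional graded vector space as a Hodge structure whose part of degree $b$ is a sum of copies of $\bQ(b/2)$. Let $c\colon U\to U'$ and $v\colon U'\to U$ be maps of degree $1$ between two such spaces. By \cite[Theorem 1.2]{Saito}, there is a monodromic mixed Hodge module $[U,U',c,v]$ on $\bC_t$, functorial in these data, with unipotent nearby cycles $U(1/2)$, vanishing cycles $U'$, $\mathrm{can}=c$ and $\mathrm{var}=v$. Its restriction to $\bC^*$ is the nilpotent orbit given by $(U,vc)$, and the substitution $t\mapsto t^{-1}$ changes the sign of $vc$. The Fourier transform used for gluing is, by definition \cite[\S 3.3]{KuS},
\[
\FL[U,U',c,v]=[U',U,-v,c].
\]

Let $U$ be a finite-dimensional graded module over $\bQ[y]/y^{n+1}$, where $\deg y=2$. For $0\leq i\leq n+1$ put $U^i=\ker(y^{n+1-i}\colon U\to U)\tw{-i}$. The map $y\colon U^i\to U^{i+1}$ and the inclusion $\iota\colon U^{i+1}\to U^i$ have degree $1$. Choose coordinates on the lines $\bP_i$ with $l_i=0$ and $r_i=\infty$, scaled successively so that the two local coordinates at each node are dual. On $\bP_i$ we take
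\[
[U^i,U^{i-1},\iota,y]\ \text{ on }\bP_i\setminus\{r_i\},\qquad[U^i,U^{i+1},-y,\iota]\ \text{ on }\bP_i\setminus\{l_i\}.
\]
These modules agree on $\bC^*$, and they match under $\FL$ at the nodes. So they define a Hodge microsheaf $\Theta(U)$, functorially in $U$. We have $\fF\Theta(U)\in\cD'$ and $\psi_i(\fF\Theta(U))\cong U^i$ for $0\leq i\leq n$.

For $0\leq j\leq n$ put $U_j=(\bQ[y]/y^{n+1-j})\tw{j}$ and $\Theta_j=\Theta(U_j)$.

\begin{proposition}
We have $\fF\Theta_j\simeq P_j$. For $1\leq j\leq n$, the complex
\[
\cdots\xrightarrow{\,y^{n+1-j}\,}\Theta_0\tw{2n+2+j}\xrightarrow{\,y^j\,}\Theta_0\tw{2n+2-j}\xrightarrow{\,y^{n+1-j}\,}\Theta_0\tw{j}\longrightarrow\Theta_j,
\]
with $\Theta_j$ in degree $0$, is an object of $\mu\mathrm{MHM}_C(X)$ which lifts the cocore $\cH_j$.
\end{proposition}
\begin{proof}
Let $U=U_j$. Since each $\psi_i(\fF\Theta_j)$ lies in degree $0$, the object $\fF\Theta_j$ is an $L$-module. The element $1\in U^j$ defines a homomorphism $P_j\to\fF\Theta_j$. Suppose that it is not surjective. Then for some $i$ there is a nonzero homomorphism $\fF\Theta_j\to S_i$ which kills its image. The $i$-th component of this homomorphism is a morphism to a constant perverse sheaf. It gives a nonzero linear form on $U^i$ which vanishes on the images of the maps $\mathrm{var}$, and also on $1$ if $i=j$. These images add up to $yU^{i-1}+\iota U^{i+1}$, where $U^{-1}=0$. This sum is $U^i$ if $i\neq j$ and is $yU^j$ if $i=j$, which is a contradiction. So the homomorphism is surjective. It is bijective because $\dim U^i=n+1-\max(i,j)=\dim\psi_i(P_j)$.

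The displayed complex is obtained by applying $\Theta$ to the augmented periodic free resolution of $U_j$, and we regard it as the colimit of its brutal truncations. Since $\psi_0\fF\Theta$ is the forgetful functor to vector spaces, $\psi_0\fF$ sends it to an exact complex. Now apply Corollary~\ref{cor:cocore}.
\end{proof}

\begin{remark}
One period of this complex carries the Tate twist $(n+1)$, for every $j$. For $1<j<n$ this differs from the twists recorded in \cite[\S 9.6]{KuS}. For $n=3$ those would give a class of bidegree $(-1,2)$ in $H^*(e_2Be_2)$, which is incompatible with $B\simeq\cG$ because $dh_2\neq0$. The proof of Adams connectedness given there uses only a lower bound for the twists, so it is not affected.
\end{remark}

\end{document}
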